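\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\theequation}{\thesubsection\arabic{equation}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\newtheorem*{theoremC}{Theorem 3}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\One}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
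\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\imp}{$\Longrightarrow$ }
\newcommand{\sif}{$\sigma$-field}

\begin{document}

\title{Noise over an abstract Boolean algebra:\\
Feldman's question without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tsirelson, a noise-type Boolean algebra is classical
if it is closed under countable suprema in the lattice of \sif s. We
determine exactly which abstract Boolean algebras force classicality
on separable probability spaces, with no assumption on how suprema are
represented. All $\sigma$-complete algebras do. For these,
separability can be weakened to $\dim L_2<2^{\aleph_0}$, and this
bound is sharp. Abstract $\sigma$-completeness also suffices in the
Araki--Woods problem on type I factors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

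Let $\Lambda$ be the lattice of sub-\sif s (containing the null sets)
of a probability space $(\Omega,\F,P)$. The space is called separable
if $H=L_2(\Omega,\F,P)$ is separable. A \emph{noise-type Boolean
algebra} is a sublattice $B\subset\Lambda$, containing $0$ and $1$,
that is a Boolean algebra whose disjoint elements are independent. It
is \emph{classical} if $\F$ is generated by the first chaos space
\[
H^{(1)}=\{f\in H: f=\Ex(f|x)+\Ex(f|x')\text{ for all }x\in B\}.
\]
Answering a question of Feldman \cite[Problem 1.9]{Fe}, Tsirelson
proved the following for separable spaces
(\cite[Theorem 1]{Ts3}, see also \cite[Theorem 1.5]{Ts14}). Let
$\Cl(B)$ be the monotone closure of $B$, and $C$ the noise-type
completion, that is, the largest noise-type Boolean algebra between
$B$ and $\Cl(B)$. Then $B$ is classical if and only if $C=\Cl(B)$, and
also if and only if $\sup_nx_n\in C$ for all $x_1,x_2,\dots\in B$.
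Vidmar found further criteria of classicality \cite{Vi1} and proved the
noncommutative counterpart \cite{Vi2}, conjectured by Araki and Woods
\cite{AW}.

In Tsirelson's theorem the supremum is the generated \sif. So the
hypothesis combines completeness of a Boolean algebra with continuity
of its embedding into $\Lambda$, and the former does not imply the
latter. For instance, take independent random signs
$\eta,\xi_1,\xi_2,\dots$ and a free ultrafilter on $\N$. To
$a\subset\N$ assign the \sif\ generated by $\xi_n$ for $n\in a$,
adding $\eta$ if $a$ belongs to the ultrafilter. The resulting $B$ is
isomorphic to $2^\N$, but does not contain
$\sigma(\xi_1,\xi_2,\dots)$.

Is the continuity needed? More generally, which Boolean algebras force
classicality? A \emph{measure factorization} over a Boolean algebra
$A$ is a homomorphism of $A$ onto a noise-type Boolean algebra
\cite{TV}; it is classical if its image is. Below,
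``$\sigma$-complete'' always means only that countable subsets have
least upper bounds in the Boolean algebra itself.

\begin{definition}
A \emph{separable measure} on $A$ is a finitely additive probability
$m$ for which the pseudometric $m(a\sd b)$ is separable. A
\emph{random convergent sequence} in $A$ consists of disjoint
$a_1,a_2,\dots\in A$, separable measures $m_1,m_2,\dots$ with
$m_i(a_i)=1$, and a random infinite set $X\subset\N$, such that for
every $a\in A$
\begin{equation}\label{star}
\text{almost surely,}\quad \sum_{i\in X}m_i(a)<\infty
\quad\text{or}\quad\sum_{i\in X}m_i(a')<\infty. \tag{$*$}
\end{equation}
\end{definition}

The null set may depend on $a$. When the $m_i$ are point masses and $X$
is not random, this is just a nontrivial convergent sequence in the
Stone space of $A$.

\begin{theoremA}
For a Boolean algebra $A$ the following are equivalent:

(a) every measure factorization over $A$ on a separable probability
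space is classical;

(b) $A$ has no random convergent sequence.
\end{theoremA}

Condition (b) holds whenever $A$ has the Grothendieck property (that
is, weak$^*$ convergent sequences of Radon measures on its Stone space
converge weakly), in particular whenever $A$ is $\sigma$-complete. It
follows that the isomorphism type of $C$ alone decides classicality.

\begin{corollary}
For a noise-type Boolean algebra $B$ on a separable probability space
the following are equivalent: (a) $B$ is classical; (b) $C$ is
$\sigma$-complete; (c) $C$ has the Grothendieck property; (d) $C$ has
no random convergent sequence.
\end{corollary}

A part of the proof needs no separability. Given disjoint
$x_1,x_2,\dots$ in a Boolean algebra, we say that a set $I\subset\N$
is \emph{separated} in this algebra if some element $x$ satisfies
$x_n\le x$ for $n\in I$ and $x_n\le x'$ for $n\notin I$.

\begin{theoremB}
Let $B$ be a noise-type Boolean algebra on an arbitrary probability
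space. If $B$ is not classical, then there are disjoint
$x_1,x_2,\dots\in B$ such that for every noise-type Boolean algebra
$\hat B\supset B$:

(a) for no infinite $I\subset\N$ does $\hat B$ contain the \sif\
$\sup_{n\in I}x_n$;

(b) at most $\dim H$ sets $I\subset\N$ are separated in $\hat B$.

\noindent
Thus $B$ is classical if it is closed under countable suprema of
$\Lambda$, and also if it is $\sigma$-complete and
$\dim H<2^{\aleph_0}$. The last assertion fails for
$\dim H=2^{\aleph_0}$.
\end{theoremB}

In a Boolean algebra of type I factors the meet is the intersection,
the join is the generated von Neumann algebra, and the complement is
the commutant. Vidmar's theorem \cite{Vi2} states that if such an
algebra acts on a separable Hilbert space and is closed under
arbitrary joins, then its factorizable vectors are total. (A nonzero
vector is factorizable if it is a product vector in the tensor
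decomposition given by each of the factors.) Here, too, continuity can
be dropped.

\begin{theoremC}
Let $a\mapsto R_a$ be a homomorphism of a $\sigma$-complete Boolean
algebra onto a Boolean algebra of type I factors on a separable
Hilbert space. Then its image is contained in a Boolean algebra of
type I factors that is closed under arbitrary joins. Consequently, its
factorizable vectors are total.
\end{theoremC}

For factors I do not obtain an exact criterion. Example \ref{bell}
shows that Condition (b) of Theorem 1 is not sufficient there.

The implication (a) \imp (b) of Theorem 1 is proved by a construction
in Section \ref{s1}. Section \ref{s2} adapts two arguments of
\cite{Ts3} and derives Theorem 2. The main step towards (b) \imp (a)
is made in Section \ref{s3}, where measures on $A$ are extracted from
the spectrum. Section \ref{s4} proves the Corollary and gives
examples, and Section \ref{s5} proves Theorem 3. Related notions of
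random convergence, for points rather than measures, were studied in
connection with forcing by Dow and Fremlin \cite{DF} and by
Borodulin-Nadzieja and Sobota \cite{BS}.

\section{The easy direction: a construction}\label{s1}

\subsection{Reminder}

Hilbert spaces are complex, partitions of elements of $A$ are finite,
and $a\setminus b=a\wedge b'$. For a measure factorization
$a\mapsto\F_a$ we put $H_a=L_2(\F_a)$ and $Q_a=\Ex(\,\cdot\,|\F_a)$.
If $c_1,\dots,c_k$ is a partition of $1$, then by independence,
multiplication of functions gives
\begin{equation}\label{tensor}
H=H_{c_1}\otimes\dots\otimes H_{c_k},\qquad
Q_a=\bigotimes_j\bigl(Q_{a\wedge c_j}|_{H_{c_j}}\bigr).
\end{equation}
In particular, $Q_aQ_b=Q_{a\wedge b}$.

A map $a\mapsto\F_a$ with trivial $\F_0$ and $\F_1=\F$ is a measure
factorization as soon as
\begin{equation}\label{fact}
\F_a,\F_b\text{ are independent and generate }\F_{a\vee b}
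\quad\text{whenever }a\wedge b=0.
\end{equation}
Indeed, joins are then preserved and \eqref{tensor} holds, and the
equality $Q_aQ_b=Q_{a\wedge b}$ shows that meets are preserved.

\begin{lemma}\label{exh}
If the factorization is classical and $d_1,d_2,\dots$ are disjoint,
then $Q_{d'_n}\to\One$ strongly.
\end{lemma}

\begin{proof}
Every $g\in H^{(1)}$ has mean zero, so $\sum_n\|Q_{d_n}g\|^2\le\|g\|^2$
and $Q_{d'_n}g=g-Q_{d_n}g\to g$. Let $f=F(g_1,\dots,g_k)$, with real
$g_j\in H^{(1)}$ and bounded Lipschitz $F$. Then
$F(Q_{d'_n}g_1,\dots,Q_{d'_n}g_k)$ belongs to $H_{d'_n}$ and tends to
$f$, whence $Q_{d'_n}f\to f$. By classicality such $f$ are dense in
$H$.
\end{proof}

\subsection{A factorization made of a random convergent sequence}
\label{constr}

Let $(a_i)_i$, $(m_i)_i$ and $X$ be a random convergent sequence. The
idea is to assign a sum modulo $1$ to a divergent series of
independent terms. It comes from the simplest nonclassical examples,
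which go back to Vershik; see \cite[Sect.~1b]{Ts04} and
\cite[Sect.~1.2]{Ts14}. Here the series is selected by $X$, and a
Poisson process places its sum at the random limit point.

From now on in this section $X$ denotes a point of the space $\Theta$
of infinite subsets of $\N$, and $\lambda$ is the distribution of the
given random set. Put
\[
\Theta_a=\Bigl\{X\in\Theta:\sum_{i\in X}m_i(a)=\infty\Bigr\}.
\]
These sets are Borel, $\Theta_0=\emptyset$, $\Theta_1=\Theta$ and
$\Theta_{a\vee b}=\Theta_a\cup\Theta_b$. By \eqref{star},
\begin{equation}\label{null}
\lambda(\Theta_a\cap\Theta_b)=0\quad\text{whenever }a\wedge b=0.
\end{equation}

Take independent real centered Gaussian processes $(W_i(a))_{a\in A}$
with covariances $m_i(a\wedge b)$. They are additive in $a$. Take also
a Poisson process $\Pi$ on $\Theta\times(\mathbb R/\mathbb Z)$,
independent of them, with intensity $\lambda(dX)\,du$ (of total mass
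$1$). Let $\F$ be generated by $\Pi$ and all $W_i(a)$. This probability
space is separable, since $\Ex|W_i(a)-W_i(b)|^2=m_i(a\sd b)$ and each
$m_i$ is separable.

Let $W_X(a)$ be the sum of the series $\sum_{i\in X}W_i(a)$ if it
converges, and $0$ otherwise. This is a Borel function of $X$ and
$(W_i(a))_i$. For $X\notin\Theta_a$ the series converges almost surely.
By Fubini's theorem, for fixed $a$ it almost surely converges for all
$(X,u)\in\Pi$ with $X\notin\Theta_a$. We define
\begin{gather*}
\Pi_a=\{(X,u-W_X(a')):(X,u)\in\Pi,\ X\in\Theta_a\},\\
\G_a=\sigma\bigl(W_i(b):i\in\N,\ b\le a\bigr),\qquad
\F_a=\G_a\vee\sigma(\Pi_a).
\end{gather*}

\begin{lemma}\label{isfact}
The map $a\mapsto\F_a$ is a measure factorization.
\end{lemma}

\begin{proof}
We have $\Pi_0=\emptyset$ and $\Pi_1=\Pi$, so only \eqref{fact} needs
checking. Let $a\wedge b=0$ and $c=a\vee b$. The \sif s $\G_a,\G_b$ are
independent and generate $\G_c$.

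By \eqref{null}, the parts of $\Pi$ over $\Theta_a$ and $\Theta_b$ are
independent. Every map of the form $(X,u)\mapsto(X,u-w(X))$ preserves
the intensity. Hence the conditional distribution of $(\Pi_a,\Pi_b)$
given $\G_1$ is a nonrandom product measure. Thus
$\G_a,\G_b,\Pi_a,\Pi_b$ are independent, and so are $\F_a,\F_b$.

Almost surely, each point of $\Pi$ with $X\in\Theta_a$ has
$X\notin\Theta_{a'}$, and therefore $W_X(a')=W_X(b)+W_X(c')$. The same
holds with $a,b$ interchanged. It follows that
\[
\Pi_c=\{(X,v+W_X(b)):(X,v)\in\Pi_a\}\cup
\{(X,v+W_X(a)):(X,v)\in\Pi_b\},
\]
the two sets being the parts of $\Pi_c$ over $\Theta_a$ and
$\Theta_b$. So, together with $\G_c$, each of $\Pi_c$ and
$(\Pi_a,\Pi_b)$ determines the other. That is, $\F_c=\F_a\vee\F_b$.
\end{proof}

\subsection{Proof that (a) implies (b)}

We have to show that the factorization of Lemma \ref{isfact} is not
classical. All $X\in\Theta$ are infinite, so there are disjoint finite
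sets $J_n\subset\N$ with $\lambda\{X:X\cap J_n\ne\emptyset\}\ge1/2$.
The elements $d_n=\bigvee_{i\in J_n}a_i$ are disjoint, and
$\Theta_{d_n}=\emptyset$, $\Theta_{d'_n}=\Theta$.

Let $f=e^{2\pi\mathrm iu}$ if $\Pi$ consists of a single point $(X,u)$,
and $f=0$ otherwise. In the first case $\Pi_{d'_n}=\{(X,v)\}$ with
$u=v+\sum_{i\in X\cap J_n}W_i(a_i)$. The variables $W_i(a_i)$ for
$i\in J_n$ are independent, standard normal, and jointly independent
of $\F_{d'_n}$. Hence in this case
$Q_{d'_n}f=e^{2\pi\mathrm iv}\exp(-2\pi^2|X\cap J_n|)$, and otherwise
$Q_{d'_n}f=0$. We get
\[
\|Q_{d'_n}f\|^2\le\tfrac12\bigl(1+e^{-4\pi^2}\bigr)\|f\|^2
\quad\text{for all }n.
\]
Since $f\ne0$, Lemma \ref{exh} excludes classicality.

\section{The difficult direction: a disjoint sequence}\label{s2}

\subsection{Preliminaries}

In this section a measure factorization over $A$ is given on an
arbitrary probability space. The projections of the commutative von
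Neumann algebra generated by all $Q_a$ form a complete Boolean algebra
$\PP$. We put
\[
E_a=\One-Q_{a'};\qquad\text{then}\quad E_0=0,\quad
E_{a\vee b}=E_a\vee E_b.
\]
Informally, $E_a$ is the event that the spectral set meets $a$. Let
$\PP_a$ consist of the projections of the von Neumann algebra
generated by $\{E_b:b\le a\}$. By \eqref{tensor},
\begin{equation}\label{local}
\text{every element of }\PP_a\text{ has the form }T\otimes\One
\text{ on }H_a\otimes H_{a'}.
\end{equation}
Our aim is the following.

\begin{proposition}\label{disj}
If the factorization is not classical, then $\inf_nE_{a_n}\ne0$ for
some disjoint $a_1,a_2,\dots\in A$.
\end{proposition}

We define elements of $\PP_a$, increasing in $a$ and decreasing in $k$:
\[
D_k(a)=\sup\{E_{c_1}\cdots E_{c_k}:c_1,\dots,c_k\le a
\text{ disjoint}\},\qquad D_\infty(a)=\inf_kD_k(a).
\]
For a partition $\pi$ of $a$, let $D_k(\pi)$ be the same supremum taken
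over distinct $c_1,\dots,c_k\in\pi$. Then $D_k(\pi)\uparrow D_k(a)$ as
$\pi$ is refined. Moreover,
\begin{equation}\label{pigeon}
D_\infty(a)\le\bigvee_{c\in\pi}D_\infty(c).
\end{equation}
Indeed, substituting $E_{c_j}=\bigvee_{c\in\pi}E_{c_j\wedge c}$ and
using the pigeonhole principle we get
$D_{k|\pi|}(a)\le\bigvee_{c\in\pi}D_k(c)$; now let $k\to\infty$.

\subsection{Finitely many spectral points}

The next lemma is Tsirelson's spectral criterion
\cite[Sects.~3b, 3d--3f]{Ts3}. We include a proof, since
separability is not assumed here.

\begin{lemma}\label{finite}
If $D_\infty(1)=0$, then the factorization is classical.
\end{lemma}

\begin{proof}
The space $H$ is the orthogonal sum of the constants (the range of
$\One-D_1(1)$) and the ranges of $D_k(1)-D_{k+1}(1)$ for $k\ge1$. The
latter projection is the supremum, over partitions $c_1,\dots,c_k$ of
$1$, of
\[
E_{c_1}\cdots E_{c_k}\bigl(\One-D_{k+1}(1)\bigr)\le
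\prod_{j=1}^k\bigl(E_{c_j}-D_2(c_j)\bigr).
\]
By \eqref{local}, the range of the right-hand side is spanned by
products $g_1\cdots g_k$, where $g_j\in H_{c_j}$, $E_{c_j}g_j=g_j$ and
$D_2(c_j)g_j=0$. It suffices to show that $g_j\in H^{(1)}$. We drop the
index $j$. The equality $E_cg=g$ gives $Q_0g=0$. On $H_c$ we have
$E_{c\wedge a}=E_a$ for every $a\in A$, and so
\[
0=E_{c\wedge a}E_{c\wedge a'}g=(\One-Q_{a'})(\One-Q_a)g
=g-Q_ag-Q_{a'}g.\qedhere
\]
\end{proof}

\subsection{Proving Proposition \ref{disj}}

By Lemma \ref{finite} there is a unit vector $\psi$ with
$D_\infty(1)\psi=\psi$. Put $\mu(E)=\|E\psi\|^2$ for $E\in\PP$. The
random choice in the next proof is that of \cite[Sects.~2b, 3c]{Ts3}.

\begin{lemma}\label{split}
For all $r\in A$ and $\eps>0$ there is $a\le r$ such that
\[
\mu\bigl(D_\infty(r)\setminus(E_aD_\infty(r\setminus a))\bigr)<\eps.
\]
\end{lemma}

\begin{proof}
Take $p\in(0,1)$ and $k$ with $p+(1-p)^k<\eps/2$, and then a partition
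$\pi$ of $r$ with $\mu(D_\infty(r)\setminus D_k(\pi))<\eps/2$. Let $a$
include each $c\in\pi$ independently with probability $p$.

Consider the finite Boolean algebra generated by $D_\infty(r)$ and all
$E_c$, $D_\infty(c)$ for $c\in\pi$, and an atom
$Z\le D_\infty(r)D_k(\pi)$ of it. We have $Z\le E_c$ for at least $k$
elements $c\in\pi$. By \eqref{pigeon}, $Z\le D_\infty(c_0)$ for some
$c_0\in\pi$. If $a$ includes one of these $k$ elements and omits $c_0$,
then $Z\le E_aD_\infty(r\setminus a)$. This fails with probability at
most $(1-p)^k+p$. Summing over $Z$, we see that the quantity in the
lemma has expectation less than $\eps$.
\end{proof}

Starting with $r_0=1$, apply the lemma to $r_{n-1}$ and
$\eps=2^{-n-1}$, get $a_n$, and put $r_n=r_{n-1}\setminus a_n$. The
$a_n$ are disjoint. Let
$Z_n=D_\infty(r_{n-1})\setminus(E_{a_n}D_\infty(r_n))$. By induction on
$n$,
\[
D_\infty(1)\setminus\sup_jZ_j\le E_{a_n}D_\infty(r_n)
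\quad\text{for all }n.
\]
Thus $\mu(\inf_nE_{a_n})\ge1/2$, which proves Proposition \ref{disj}.

\subsection{Proving Theorem 2}

We index $B$ by itself and take for $(x_n)_n$ the sequence of
Proposition \ref{disj}.

(a) Suppose that $I$ is infinite and $x=\sup_{n\in I}x_n\in\hat B$. For
$n\in I$ we have $x'_n\ge x'\vee\bigvee_{k\in I,\,k<n}x_k$, and the
right-hand side increases to $x'\vee x=1$. By martingale convergence
$E_{x_n}\to0$ strongly along $I$, contrary to $\inf_nE_{x_n}\ne0$.

(b) The projections
\[
Z_I=\inf_{n\in I}E_{x_n}\cdot\inf_{n\notin I}(\One-E_{x_n})
\qquad(I\subset\N)
\]
are pairwise orthogonal. The first factor is nonzero by the choice of
$(x_n)_n$, and the second because it fixes the constants. If
$x\in\hat B$ separates $I$, then by \eqref{local} for $\hat B$ these
factors are $T_1\otimes\One$ and $\One\otimes T_2$ on
$H_x\otimes H_{x'}$. Hence $Z_I=T_1\otimes T_2\ne0$, and (b) follows.

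The two sufficient conditions for classicality result from taking
$\hat B=B$, since in a $\sigma$-complete algebra every $I$ is
separated. Sharpness is shown by the next example with $A=2^\N$.

\begin{example}
Let $A$ be any infinite Boolean algebra, and $\Omega$ the compact group
of characters of the discrete group $(A,\sd)$, with Haar measure. The
functions $\chi_b(\omega)=\omega(b)$ are orthonormal, and
$\chi_b\chi_c=\chi_{b\sd c}$. Therefore $\F_a=\sigma(\chi_b:b\le a)$
satisfies \eqref{fact} and defines an injective measure factorization,
with $\dim H=|A|$. We have $Q_{d'}\chi_1=0$ for all $d\ne0$, and $A$
contains an infinite disjoint sequence of nonzero elements. By Lemma
\ref{exh} the factorization is not classical. Thus, with no
restriction on $\dim H$, only finite algebras force classicality.
\end{example}

\section{The difficult direction: measures from the spectrum}\label{s3}

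\subsection{Preliminaries}

Now $H$ is separable, the factorization is not classical, and
$(a_n)_n$ is given by Proposition \ref{disj}. We have to construct a
random convergent sequence in $A$. To this end we choose a spectral
point in each $a_n$, replace it by one of finitely many measures, and
pass to a random subsequence.

As in \cite[Sect.~2b]{Ts2}, the von Neumann algebra generated by the
$Q_a$ is isomorphic to $L_\infty(S,\Sigma,\mu)$ for a separable
probability space $(S,\Sigma,\mu)$. We identify $\PP$ with $\Sigma$
modulo null sets, and $\PP_a$ with a sub-\sif\ $\Sigma_a$. For every
$a\in A$,
\begin{equation}\label{indep}
\Sigma_a,\Sigma_{a'}\text{ are independent under some probability }
\nu\text{ equivalent to }\mu.
\end{equation}
This known fact follows from \eqref{local}: take
$\nu(E)=\operatorname{tr}((T_1\otimes T_2)E)$, where $T_1,T_2$ are
injective positive operators of trace $1$ on $H_a,H_{a'}$.

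We also need a form of the conditional Borel--Cantelli lemma.

\begin{lemma}\label{BC}
Let $Y_n,Z_n$ be $[0,1]$-valued and adapted to a filtration
$(\G_n)_n$, and $\sum_n\Ex\bigl|\Ex(Y_n-Z_n|\G_{n-1})\bigr|<\infty$.
Then, almost surely, $\sum_nY_n<\infty$ implies $\sum_nZ_n<\infty$.
\end{lemma}

\begin{proof}
Consider the martingale with increments
$Y_n-Z_n-\Ex(Y_n-Z_n|\G_{n-1})$. It tends to $-\infty$ almost
everywhere on the event $\{\sum Y_n<\infty,\ \sum Z_n=\infty\}$. But a
martingale with bounded increments almost surely either has a finite
limit or is unbounded in both directions \cite[Theorem 4.3.1]{Du}.
\end{proof}

\subsection{Choosing spectral points}

The formula $\rho(a,b)=\mu(E_{a\sd b})$ defines a pseudometric on $A$.
The Boolean operations are continuous for it, since $a\mapsto\mu(E_a)$
is monotone and subadditive.

\begin{lemma}\label{dense}
Some countable subalgebra $A_0=\{d_1,d_2,\dots\}$ containing all $a_n$
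is $\rho$-dense in $A$.
\end{lemma}

\begin{proof}
The strong operator topology on the unit ball of $\B(H)$ is separable
and metrizable. So we can choose $A_0$ such that the pairs
$(Q_d,Q_{d'})$, $d\in A_0$, are dense among the pairs $(Q_a,Q_{a'})$,
$a\in A$. Given $a$, take $b_k\in A_0$ with $Q_{b_k}\to Q_a$ and
$Q_{b'_k}\to Q_{a'}$. Since
$(a\sd b_k)'=(a\wedge b_k)\vee(a'\wedge b'_k)$, for $g\in H_a$ and
$h\in H_{a'}$ we get from \eqref{tensor}
\[
Q_{(a\sd b_k)'}(g\otimes h)=Q_{b_k}g\otimes Q_{b'_k}h\to g\otimes h.
\]
Thus $E_{a\sd b_k}\to0$ strongly, and $\rho(a,b_k)\to0$.
\end{proof}

\begin{lemma}\label{point}
For every $n$ there is a map $\tau_n:A\to\Sigma_{a_n}$ that, modulo
null sets, preserves $\wedge$ and $\sd$ and satisfies
\[
\tau_n(1)=E_{a_n},\qquad\tau_n(a)\subset E_{a\wedge a_n}
\quad\text{for all }a\in A.
\]
In particular, $\tau_n(a)=\tau_n(a\wedge a_n)$.
\end{lemma}

\begin{proof}
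After discarding a null set, $E_0=\emptyset$ and
$E_{d\vee e}=E_d\cup E_e$ hold exactly for all $d,e\in A_0$. For
$s\in E_{a_n}$ put $c_0(s)=a_n$ and
\[
c_k(s)=\begin{cases}
c_{k-1}(s)\wedge d_k&\text{if }s\in E_{c_{k-1}(s)\wedge d_k},\\
c_{k-1}(s)\wedge d'_k&\text{otherwise.}
\end{cases}
\]
By induction, $c_k(\cdot)$ is $\Sigma_{a_n}$-measurable and
$s\in E_{c_k(s)}$. Hence the $c_k(s)$ are nonzero and generate an
ultrafilter of $A_0$. So the map
\[
\tau_n(d)=\{s\in E_{a_n}:c_k(s)\le d\text{ for some }k\}
\]
has the required properties on $A_0$. It satisfies
$\mu(\tau_n(d)\sd\tau_n(e))=\mu(\tau_n(d\sd e))\le\rho(d,e)$, and by
Lemma \ref{dense} it extends to $A$ by continuity. All the properties
pass to the limit; for the inclusion note that
$E_{a\wedge a_n}\sd E_{d\wedge a_n}\subset E_{a\sd d}$.
\end{proof}

\subsection{Replacing points by measures}

Put $\G_n=\Sigma_{a_1}\vee\dots\vee\Sigma_{a_n}$, with $\G_0$ trivial.
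It is essential that the estimate in the next lemma is uniform in $a$,
since $A$ may be uncountable.

\begin{lemma}\label{discr}
For every $n$ there are a finite set $\pi_n$ of disjoint elements below
$a_n$, and separable measures $m_c$ with $m_c(c)=1$ for $c\in\pi_n$,
such that:

(a) the sets $\tau_n(c)$, $c\in\pi_n$, partition $E_{a_n}$ modulo null
sets;

(b) $c\le d_k$ or $c\le d'_k$, whenever $c\in\pi_n$ and $k\le n$;

(c) for every $a\in A$ the function
$Z_n^a=\sum_{c\in\pi_n}m_c(a)\One_{\tau_n(c)}$ satisfies
\[
\Ex_\mu\bigl|\Ex_\mu(\One_{\tau_n(a)}-Z_n^a\,|\,\G_{n-1})\bigr|
\le2^{-n}.
\]
\end{lemma}

\begin{proof}
Take $\nu$ as in \eqref{indep} for $a_n$. For a partition $\pi$ of
$a_n$ let $\T_\pi=\sigma(\tau_n(c):c\in\pi)$. These \sif s increase as
$\pi$ is refined, and generate
$\T=\sigma(\tau_n(a):a\in A)\subset\Sigma_{a_n}$. Since
$\G_{n-1}\subset\Sigma_{a'_n}$, the \sif s $\T$ and $\G_{n-1}$ are
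independent under $\nu$.

Let $h$ be the density of $\mu$ with respect to $\nu$ on
$\T\vee\G_{n-1}$, and $h_\pi=\Ex_\nu(h|\T_\pi\vee\G_{n-1})$. Then
$h_\pi\to h$ in $L_1(\nu)$. Fix $\pi$ so fine that its elements satisfy
(b) and $\Ex_\nu|h-h_\pi|\le2^{-n}$. Define
\[
\pi_n=\{c\in\pi:\nu(\tau_n(c))>0\},\qquad
m_c(a)=\frac{\nu(\tau_n(a\wedge c))}{\nu(\tau_n(c))}.
\]
The $m_c$ are separable because $\nu$ is, and (a) holds.

Let $Y=\One_{\tau_n(a)}$. Then $Z_n^a=\Ex_\nu(Y|\T_\pi)$, which equals
$\Ex_\nu(Y|\T_\pi\vee\G_{n-1})$ by the independence. So for every
$\G_{n-1}$-measurable $g$ with values in $[-1,1]$,
\[
\Ex_\mu\bigl(g(Y-Z_n^a)\bigr)=\Ex_\nu\bigl(hg(Y-Z_n^a)\bigr)
=\Ex_\nu\bigl((h-h_\pi)g(Y-Z_n^a)\bigr)\le2^{-n}.
\]
This gives (c).
\end{proof}

\subsection{Proof that (b) implies (a)}

The set $G=\bigcap_nE_{a_n}$ has positive measure. The set
$V=\bigcup_n\pi_n$ is a countably infinite family of disjoint elements;
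we fix an enumeration of it. For $s\in G$ let
\[
X_0(s)=\bigcup_n\{c\in\pi_n:s\in\tau_n(c)\}.
\]
By Lemma \ref{discr}(a), $X_0(s)$ is infinite for almost all $s\in G$.

For $e\in A$ we apply Lemma \ref{BC} to $\One_{\tau_n(e)}$ and $Z_n^e$,
using Lemma \ref{discr}(c). All $\One_{\tau_n(e)}$ vanish outside $E_e$
by Lemma \ref{point}. Therefore
\begin{equation}\label{summ}
\sum_{c\in X_0(s)}m_c(e)<\infty
\quad\text{for almost all }s\in G\setminus E_e.
\end{equation}

Define $X_k(s)=\{c\in X_{k-1}(s):c\le d_k\}$ if this set is infinite,
and $X_k(s)=\{c\in X_{k-1}(s):c\le d'_k\}$ otherwise. By Lemma
\ref{discr}(b) all $X_k(s)$ are infinite. Let $v_k(s)$ be the first
element of $X_k(s)$ different from $v_1(s),\dots,v_{k-1}(s)$, and
$X(s)=\{v_1(s),v_2(s),\dots\}$. This is an infinite subset of $X_0(s)$,
measurable in $s$. For every $d\in A_0$, one of the relations
$m_c(d)=0$, $m_c(d')=0$ holds for all but finitely many $c\in X(s)$.

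Now fix $a\in A$. By Lemma \ref{dense}, $\bigcap_{d\in A_0}E_{a\sd d}$
is a null set. Applying \eqref{summ} to the countably many elements
$a\sd d$, we find for almost every $s\in G$ some $d\in A_0$ with
$\sum_{c\in X(s)}m_c(a\sd d)<\infty$. Since
\[
m_c(a)\le m_c(d)+m_c(a\sd d),\qquad m_c(a')\le m_c(d')+m_c(a\sd d),
\]
one of the sums $\sum_{c\in X(s)}m_c(a)$, $\sum_{c\in X(s)}m_c(a')$ is
finite. Thus $V$, the measures $m_c$, and the random set $X$ under
$\mu(\,\cdot\,|G)$ form a random convergent sequence. Theorem 1 is
proved.

\section{Using the criterion}\label{s4}

\subsection{Proving the Corollary}

\begin{lemma}\label{groth}
A Boolean algebra with the Grothendieck property has no random
convergent sequence.
\end{lemma}

\begin{proof}
Suppose that it has one, and use the notation of Sect.~\ref{constr}.
Let $i_n(X)$ be the $n$-th element of $X$, and
$\nu_n=\int m_{i_n(X)}\,\lambda(dX)$. By \eqref{star},
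$m_{i_n(X)}(a)\to\One_{\Theta_a}(X)$ almost surely. Hence, as Radon
measures on the Stone space, the $\nu_n$ converge weak$^*$ to the
measure given by $\nu(a)=\lambda(\Theta_a)$. Let $U$ be the union of
the clopen sets $a_i$. Then $\nu_n(U)=1$ for all $n$, while $\nu(U)=0$
because $\Theta_{a_i}=\emptyset$. So the convergence is not weak.
\end{proof}

If $B$ is classical, then $C=\Cl(B)$ by \cite[Theorem 1]{Ts3}, so $C$
is $\sigma$-complete. It is well known that $\sigma$-complete algebras
have the Grothendieck property; see \cite{Sch}. Lemma \ref{groth} gives
(c) \imp (d). Finally, (d) implies that $C$ is classical by Theorem 1,
and then so is $B$, since its first chaos space contains that of $C$.

\subsection{Three examples}

The first two examples show that the definition needs both the
measures and the randomness. The third shows that the Grothendieck
property is not necessary.

\begin{example}
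Let $A$ consist of the sets $a\subset\N$ with $\sum_{n\in a}1/n<\infty$
and their complements. The uniform measures on the blocks
$[2^i,2^{i+1})$, with $X=\N$, satisfy \eqref{star}. So $A$ carries a
nonclassical factorization on a separable space.

Point masses never satisfy \eqref{star} here; in particular, the Stone
space has no nontrivial convergent sequence. Indeed, let the $m_i$ be
point masses, and discard the (at most one) $a_i$ with a divergent sum.
We can shrink the other $a_i$ so that $w_i=\sum_{n\in a_i}1/n\to0$. For
nonrandom $X$, take an infinite $I\subset X$ with $X\setminus I$
infinite and $\sum_{i\in I}w_i<\infty$; then $\bigcup_{i\in I}a_i$
violates \eqref{star}. (The assertion of this paragraph concerns
nonrandom $X$ only.)
\end{example}

\begin{example}
Let $A$ be the algebra of Jordan measurable subsets of $[0,1]$. Take
for $a_i$ the singletons of dyadic rationals, for $m_i$ the point
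masses, and let $X$ list the midpoints of the dyadic intervals
containing a uniform random point $t$. For $a\in A$, almost surely
$t\notin\partial a$, which gives \eqref{star}.

No nonrandom $X$ works, whatever the $a_i$ and $m_i$. Otherwise the
ultrafilter $\{a:\sum_{i\in X}m_i(a)=\infty\}$ converges to some
$t\in[0,1]$. Let $U_k$ be the $1/k$-neighborhood of $t$, and choose
$i_1<i_2<\dots$ in $X$ with $m_{i_k}(U_k)>1/2$. Then
$\bigcup_k(a_{i_{2k}}\cap U_{2k})$ is Jordan measurable and violates
\eqref{star}.
\end{example}

\begin{example}\label{density}
Let $A$ consist of the subsets of $\N$ of density $0$ or $1$. The
uniform measures on the blocks $[2^i,2^{i+1})$ converge weak$^*$ but
not weakly, so the Grothendieck property fails. Nevertheless $A$ has no
random convergent sequence (compare \cite{El}).

Suppose that it has one, and discard the (at most one) $a_i$ of density
$1$. Split the indices into consecutive finite blocks $J_k$ such that
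$X$ misses $J_k$ with probability at most $2^{-k}$, and put
$q_i=1/(k+1)$ for $i\in J_k$. Then $q_i\to0$, and
$\sum_{i\in X}q_i=\infty$ almost surely. Choose finite $f_i\subset a_i$
with $|(a_i\setminus f_i)\cap[1,n]|\le2^{-i}n$ for all $n$. Then
$\bigcup_i(a_i\setminus f_i)$ has density $0$.

Form a random set $e$, independent of $X$, by including each set
$a_i\setminus f_i$ and each point of $f_i$ independently with
probability $q_i$. By the strong law of large numbers $e$ has density
$0$ almost surely. The variables $m_i(e)\in[0,1]$ are independent with
means $q_i\le1/2$. So both $\sum_{i\in X}m_i(e)$ and
$\sum_{i\in X}m_i(e')$ diverge almost surely. By Fubini's theorem some
$e\in A$ violates \eqref{star}.
\end{example}

\section{The noncommutative case}\label{s5}

\subsection{Preliminaries: flips}

Let $a\mapsto R_a$ be as in Theorem 3, defined on $A$ and acting on
$H\ne\{0\}$. A partition $c_1,\dots,c_k$ of $1$ gives a decomposition
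$H=H_{c_1}\otimes\dots\otimes H_{c_k}$ in which $R_{c_j}$ is
$\B(H_{c_j})$. No factorizable vector is given, so the projections
$Q_a$ are not available. Instead we use flips, whose connection with
type I goes back to Sakai \cite{Sa}. Let $U_a$ be the operator on
$H\otimes H$ that interchanges the two copies of $H_a$. Then
\[
U_a=U_a^*,\qquad U_0=\One,\qquad U_aU_b=U_{a\sd b}.
\]

Let $K$ be another copy of $H$, and let $U_a$ act on
$(H\otimes K)^{\otimes2}$, trivially on both copies of $K$. For a unit
vector $\varphi\in H\otimes K$ put
$\delta_\varphi(a)=\|(U_a-\One)\varphi^{\otimes2}\|$. Fix a unit vector
$\psi=\sum_jw_je_j\otimes e_j$, where $(e_j)_j$ is an orthonormal basis
and all $w_j>0$, and write $\delta=\delta_\psi$. Then
\begin{equation}\label{metric}
\delta(a\sd b)^2=\sum_{j,k}w_j^2w_k^2\,\|(U_a-U_b)(e_j\otimes e_k)\|^2.
\end{equation}
Thus $\delta(a\sd b)$ is a separable pseudometric, and it describes
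strong convergence of flips.

\begin{lemma}\label{meet}
$\delta(a\wedge b)\le8\delta(a)+\delta(b)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Let $\psi=\sum_j\sqrt{p_j}\,\xi_j\otimes\eta_j$ be the Schmidt
decomposition in $H_a\otimes(H_{a'}\otimes K)$, with $p_1$ the largest
coefficient, and let $\varphi=\xi_1\otimes\eta_1$. We have
$\langle U_a\psi^{\otimes2},\psi^{\otimes2}\rangle=\sum_jp_j^2$, so
\[
\|\psi-\varphi\|^2=2-2\sqrt{p_1}\le2-2\sum_jp_j^2=\delta(a)^2.
\]
Hence $|\delta(c)-\delta_\varphi(c)|\le4\|\psi-\varphi\|\le4\delta(a)$
for all $c$. The same Schmidt formula shows that
$P(c)=\langle U_c\varphi^{\otimes2},\varphi^{\otimes2}\rangle$ lies in
$[0,1]$. Since $\varphi$ is a product vector,
$P(b)=P(a\wedge b)P(a'\wedge b)\le P(a\wedge b)$. This means that
$\delta_\varphi(a\wedge b)\le\delta_\varphi(b)$, and the lemma follows.
\end{proof}

\subsection{Disjoint sequences}

The diagonal argument below is a standard tool of automatic continuity;
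see \cite{RS}.

\begin{lemma}\label{auto}
$\delta(a_n)\to0$ for all disjoint $a_1,a_2,\dots\in A$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\delta(a_n)\ge10\eps>0$ for all $n$. For
$I\subset\N$ let $a_I$ be the least upper bound of $\{a_n:n\in I\}$ in
$A$. The map $I\mapsto a_I$ preserves meets and symmetric differences.
Call $I$ small if $\delta(a_I)<\eps$. By separability there are
$G_1,G_2,\dots\subset\N$ such that for every $I$ some $I\sd G_k$ is
small.

Split $\N$ into infinite sets $N_1,N_2,\dots$ We claim that for some
$k$, every subset of $N_k$ has the form $J\cap N_k$ with $J$ small. If
not, choose for each $k$ a set $L_k\subset N_k$ not of this form, and
put $I=\bigcup_k\bigl(L_k\sd(G_k\cap N_k)\bigr)$. Then
$(I\sd G_k)\cap N_k=L_k$ for all $k$, so no $I\sd G_k$ is small, a
contradiction.

Fix such a $k$. As $N_k$ has uncountably many subsets, there are
distinct $I_1,I_2\subset N_k$ and an $l$ with $I_1\sd G_l$ and
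$I_2\sd G_l$ both small. The set $I=I_1\sd I_2\subset N_k$ is nonempty,
and $\delta(a_I)<2\eps$. Take $n\in I$ and a small $J$ with
$J\cap N_k=\{n\}$. Then $a_n=a_J\wedge a_I$, and Lemma \ref{meet} gives
$\delta(a_n)<10\eps$, a contradiction.
\end{proof}

Put $|a|=\sup_{b\le a}\delta(b)$. This function is monotone and
subadditive, and by Lemma \ref{auto} it tends to $0$ along disjoint
sequences. Let $\hat A$ be the metric completion of $A$ for the
pseudometric $|a\sd b|$. The Boolean operations and $|\cdot|$ extend to
$\hat A$ by uniform continuity. The next fact about submeasures is well
known.

\begin{lemma}\label{net}
Every nonempty upward directed subset of $\hat A$ converges, as a net,
to an upper bound of itself.
\end{lemma}

\begin{proof}
Let $x_n\in\hat A$ be disjoint and $\eps>0$. Take $b_n\in A$ with
$|b_n\sd x_n|<2^{-n}\eps$. The elements
$c_n=b_n\setminus\bigvee_{k<n}b_k$ are disjoint, and
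$|x_n\setminus c_n|<\eps$. So $\limsup_n|x_n|\le\eps$, that is,
$|x_n|\to0$. A directed set that is not Cauchy would contain an
increasing sequence whose successive differences contradict this. The
limit is an upper bound by continuity of the operations.
\end{proof}

\subsection{Proving Theorem 3}

By \eqref{metric}, the map $a\mapsto U_a$ extends to a strongly
continuous map $x\mapsto U_x$ from $\hat A$ to self-adjoint unitary
operators, and $U_xU_y=U_{x\sd y}$. For $\xi\in H$ define
$V_\xi:H\to H\otimes H$ by $V_\xi\zeta=\zeta\otimes\xi$. We call the
operators $V_\eta^*U_xV_\xi$ the \emph{slices} of $U_x$; they are
strongly continuous in $x$. Let $M_x$ be the von Neumann algebra they
generate. For $T\in\B(H)$,
\begin{equation}\label{comm}
T\text{ commutes with }M_x\iff T\otimes\One\text{ commutes with }U_x.
\end{equation}
For $a\in A$ we have $M_a=R_a$. Indeed, for product vectors
$\xi,\eta\in H_a\otimes H_{a'}$ the slices are exactly the operators
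$T\otimes\One$ with $T$ of rank at most one.

Disjoint $x,y\in\hat A$ are limits of disjoint pairs from $A$, so $M_x$
and $M_y$ commute. Also $U_{x\vee y}=U_xU_y$, and \eqref{comm} gives
\begin{equation}\label{join}
M_{x\vee y}\subset M_x\vee M_y\quad\text{whenever }x\wedge y=0.
\end{equation}
In particular, $M_x$ and $M_{x'}$ commute and generate $\B(H)$. So they
are factors.

\begin{lemma}
$M_x$ is of type I, and $M_{x'}$ is its commutant.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$, and put
$\Phi(T)=V_\xi^*U_x(\One\otimes T)U_xV_\xi$ for $T\in\B(H)$. By
\eqref{comm}, $\Phi(T)$ commutes with the commutant of $M_x$, so
$\Phi(T)\in M_x$. If $T\in M_x$, then $T\otimes\One$ commutes with
$U_{x'}$. Since $U_x=U_{x'}U_1$, we get
\[
U_x(\One\otimes T)U_x=U_{x'}(T\otimes\One)U_{x'}=T\otimes\One,
\]
whence $\Phi(T)=T$. Thus $\Phi$ is a normal projection of norm one from
$\B(H)$ onto $M_x$. By Tomiyama's theorem \cite{To}, a von Neumann
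subalgebra that is the range of such a projection from a type I algebra
is of type I.

We may now write $H=H'\otimes H''$, $M_x=\B(H')\otimes\One$ and
$M_{x'}=\One\otimes N$. These two algebras generate $\B(H)$, so the
commutant of $N$ is trivial, and $N=\B(H'')$.
\end{proof}

If $x\le y$, then $M_x$ commutes with $M_{y'}$, so $M_x\subset M_y$.
Together with \eqref{join} this gives $M_{x\vee y}=M_x\vee M_y$ for
disjoint $x,y$, and hence for all $x,y$. Taking commutants we see that
meets are preserved as well. Thus $\{M_x:x\in\hat A\}$ is a Boolean
algebra of type I factors containing all $R_a$.

It remains to consider the join of a nonempty family $\{M_y:y\in Y\}$.
Adding finite joins, we may assume that $Y$ is upward directed. By
Lemma \ref{net} it converges to an upper bound $x$. Then $M_x$ contains
all $M_y$, and the slices of $U_x$ are strong limits of slices of the
$U_y$. So $\bigvee_{y\in Y}M_y=M_x$. The algebra is closed under
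arbitrary joins, and Vidmar's theorem \cite{Vi2} completes the proof of
Theorem 3.

\begin{example}\label{bell}
Let $A$ consist of the subsets of $\N\times\{0,1\}$ that split only
finitely many of the pairs $\{n\}\times\{0,1\}$, an algebra considered
in \cite{Sch}. Let $H$ be the infinite tensor product of copies of
$\mathbb C^2\otimes\mathbb C^2$, one for each pair, along the vector
$(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. Let $R_a$ be generated by the
$2\times2$ matrix algebras at the points of $a$. Up to a finite set,
each $a\in A$ is a union of pairs, so the $R_a$ form a Boolean algebra
of type I factors. But $\bigvee_nR_{\{(n,0)\}}$ is of type
$\mathrm{II}_1$, so there is no extension as in Theorem 3.

Still, $A$ has no random convergent sequence. Given $(a_i)_i$ and
$(m_i)_i$, treat the union of the pairs contained in each $a_i$ as one
block, and each remaining pair as a block. Every $a_i$ meets finitely
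many blocks, and every block meets at most two $a_i$. Let $e\in A$
include each block independently with probability $1/2$. Then $m_i(e)$
has mean $1/2$, and every infinite set of indices has an infinite
subset along which the $m_i(e)$ are independent. As in Example
\ref{density}, some $e$ violates \eqref{star}.
\end{example}

\end{document}
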